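\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheoremstyle{quoted}{3pt}{3pt}{\itshape}{\parindent}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{quoted}
\newtheorem*{Quoted}{}
\newcommand{\prf}{\par\noindent{\sc Proof.}\quad}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
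\newcommand{\Cox}{\mathcal{C}}
\newcommand{\Xgal}{X_{\rm gal}}
\newcommand{\Xaff}{X^{\rm aff}}
\newcommand{\Xgalaff}{X_{\rm gal}^{\rm aff}}
\newcommand{\faff}{f^{\rm aff}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hXgal}{\widehat{X}_{\rm gal}}

\begin{document}
\title[Galois Closures of Finite Projections]{Fundamental Groups of Galois Closures of\\Finite Projections of Normal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fundamental group of the Galois closure of every finite linear projection of degree at least five from a normal projective variety of dimension at least two. The projection need not be generic. This extends and completes Liedtke's description of a quotient of this group for smooth surfaces. We also show that the result fails for generic covers of the plane that are not linear projections: in every degree at least five there is such a cover for which Liedtke's quotient map has infinite kernel.
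\end{abstract}
\maketitle

\section*{Introduction}

A generic projection $f:X\to\PP^2$ of degree $n$ from a complex projective surface has a Galois closure $\Xgal$ with group $\Sym_n$. Moishezon and Teicher \cite{MT} used these surfaces to construct simply connected surfaces of positive index. The group $\pi_1(\Xgal)$ has since been studied one family at a time, by degenerating $X$ to a union of planes, see for example \cite{AGTV}, \cite{ATV} and \cite{MAG}.

A general result is due to Liedtke \cite{Li}. To a group $G$ he attaches a subgroup $\KK(G,n)$ of $G^n$ and a central extension $\tK(G,n)$ of it with kernel $H_2(G,\ZZ)$. Suppose that $X$ is smooth and its embedding sufficiently ample, and let $\Xaff$ and $\Xgalaff$ be the preimages of a general affine plane. Then \cite[Theorem 3.6]{Li} gives
$$\pi_1(\Xgalaff)/C^{\rm aff}\;\cong\;\tK(\pi_1(\Xaff),\,n),$$
where $C^{\rm aff}$ is normally generated by certain Coxeter relators. The corresponding quotient $\pi_1(\Xgal)/C^{\rm proj}$ is described in \cite[Theorem 4.5]{Li} up to two extension problems and an undetermined cyclic group $Z$. Liedtke asks whether $C^{\rm aff}$ is trivial for $n\geq5$. We always regard $C^{\rm aff}$ as a subgroup of $\pi_1(\Xgalaff)$, and make no claim about the same relators in the fundamental group of the complement of the branch curve.
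\medskip

In this article we compute $\pi_1(\Xgal)$ itself. We allow $X$ to be singular and of any dimension, and we allow $f$ to be special. By a {\em finite projection} we mean a finite surjective morphism $f:X\to\PP^m$ from a normal complex projective variety such that $\LL:=f^*\OO(1)$ is very ample. We let $\Xgal\subseteq X^n$ be the space of all orderings of the fibres of $f$, counted with multiplicities. If $f$ is simply branched in codimension one, this is homeomorphic to the usual Galois closure. In general it may be reducible. The simplest consequence of our results reads as follows.

\begin{Quoted}[Corollary \ref{simple}]
Let $f:X\to\PP^m$ be a finite projection of degree $n\geq5$ with $m\geq2$. Then $b_1(\Xgal)=(n-1)\,b_1(X)$, and $\pi_1(\Xgal)$ is finite if and only if $\pi_1(X)$ is. If $X$ is simply connected and $d$ is the divisibility of $c_1(\LL)$ in $H^2(X,\ZZ)$, then $\pi_1(\Xgal)\cong(\ZZ/d\ZZ)^{n-2}$.
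\end{Quoted}

For the general statement, let $\hX$ and $\hXgal$ be the pull-backs of the $\CC^*$-bundle $\CC^{m+1}-\{0\}\to\PP^m$. Put $G:=\pi_1(\hX)$ and let $z\in G$ be the class of a fibre. It is central, and $G/\langle z\rangle=\pi_1(X)$.

\begin{Quoted}[Theorem \ref{main}]
Let $f:X\to\PP^m$ be a finite projection of degree $n\geq5$ with $m\geq2$. Then
$$\pi_1(\hXgal)\;\cong\;\tK(G,\,n).$$
If $f$ is simply branched, then $C^{\rm aff}$ is trivial and $\pi_1(\Xgalaff)\cong\tK(\pi_1(\Xaff),n)$.
\end{Quoted}

Write $G=F/N$ with $F$ free, so that $\tK(G,n)$ is a subquotient of $F^n$. Let $\zeta\in F$ lift $z$. Let $c\in[F,F]$ represent, by Hopf's formula, the class in $H_2(\pi_1(X),\ZZ)$ of a general curve section of $X$.

\begin{Quoted}[Theorem \ref{projective}]
Under the same assumptions,
$$\pi_1(\Xgal)\;\cong\;\tK(G,\,n)\,/\,\langle(c\,\zeta^{1-n},\zeta,\dots,\zeta)\rangle .$$
\end{Quoted}

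This solves the extension problems and determines $Z$, see Corollary \ref{Z}. It also shows that $\pi_1(\Xgal)$ depends only on the homotopy type of $X$, its fundamental class and $c_1(\LL)$.

The Veronese surface shows that $n\geq5$ is needed \cite[Remark 5.3]{Li}. Since $f$ may be as special as we like, one might expect that very ampleness is not needed either. This is false in every degree.

\begin{Quoted}[Theorem \ref{counter}]
For every $n\geq5$ there is a simply branched cover $f:X\to\PP^2$ of degree $n$ for which $C^{\rm aff}$ and $C^{\rm proj}$ are infinite. Here $X$ is smooth, the ramification curve is smooth and ample, and the branch curve is irreducible with only nodes and cusps.
\end{Quoted}

The proof of Theorem \ref{main} uses no degeneration of $X$. We fix one curve section and move the projection. The groups in question then form a local system on the complement of the dual variety of the curve and finitely many hyperplanes. The Coxeter relations appear when a secant line of the curve approaches a tangent line. Local systems of this kind, and the passage to the dual variety of a curve section, were used by Shimada \cite{Sh} to study complements of discriminants in Grassmannians.
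\medskip

The sections contain the following.

In Section \ref{covers} we attach a group generated by reflections to a simply branched cover.

In Section \ref{groups} we recall Liedtke's construction and adapt his structure theorem to such covers.

In Section \ref{local} we study the fibres that occur in codimension two on a normal surface. The difficult ones are those that a general projection does not have.

In Section \ref{coxeter} we prove the Coxeter relations for general projections of normal surfaces.

In Section \ref{results} we deduce the main theorems, together with a version for smooth loci.

In Section \ref{examples} we give examples and prove Theorem \ref{counter}.

\section{Covers and their Galois closures}\label{covers}

A {\em cover} is a finite holomorphic map $f:X\to B$ from a normal complex space to a connected manifold, which is surjective on every component. We denote its degree by $n$ and its branch divisor by $D$. It is {\em simply branched} if a general point of each component of $D$ has $n-1$ preimages.

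\begin{Definition}
The {\em Galois closure} $\Xgal$ is the closure in $X^n$ of the set of orderings of unramified fibres. Equivalently, it consists of all $(x_1,\dots,x_n)$ such that $\sum x_i$ is a fibre of $f$, each point being counted with its local degree.
\end{Definition}

Let $f$ be simply branched. Put $\Pi:=\pi_1(B-D)$ and let $\psi:\Pi\to\Sym_n$ be the monodromy. For $y\in B$ let $\Pi_y$ be the image in $\Pi$ of the fundamental group of a small ball around $y$ with $D$ removed. It is defined up to conjugacy.

\begin{Definition}
We let $A(f)$ be the quotient of $\Pi$ by the normal subgroup generated by all $\Pi_y\cap\ker\psi$. The images of the meridians of $D$ are called {\em reflections}, and the images of the $\Pi_y$ {\em inertia groups}. We let $\Cox(f)$ be the normal subgroup of $A(f)$ generated by the {\em Coxeter relators}
$$\begin{array}{ll}
(ab)^2&\mbox{for reflections $a,b$ such that $\psi(a)$ and $\psi(b)$ are disjoint,}\\
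(ab)^3&\mbox{for reflections $a,b$ such that $\psi(a)$ and $\psi(b)$ share exactly one letter.}
\end{array}$$
\end{Definition}

Reflections are involutions, and $\psi$ is injective on inertia groups.

\begin{Lemma}\label{basic}
Let $f$ be simply branched, $X$ connected and $B$ simply connected. Then $\Xgal$ is homeomorphic to its normalisation, which is connected, and there is an exact sequence
$$1\to\pi_1(\Xgal)\to A(f)\stackrel{\psi}{\to}\Sym_n\to1 .$$
Let $A_1\subset A(f)$ be the stabiliser of the first letter and $W_1$ the subgroup generated by the reflections in $A_1$. Lifting loops to the first sheet gives $A_1/W_1\cong\pi_1(X)$.
\end{Lemma}
\prf
A transitive group generated by transpositions is the full symmetric group, so $\psi$ is onto. Since $X$ is locally irreducible, the same argument shows that $\psi(\Pi_y)$ is the product of the symmetric groups on the sets of sheets that come together at the points of $f^{-1}(y)$. This is the whole stabiliser of a point of $\Xgal$ over $y$. Hence $\Xgal$ is irreducible and locally irreducible.

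A covering space of the part of $\Xgal$ over $B-D$ extends to $\Xgal$ if and only if it is trivial near every point. This gives the sequence. The group $A(f)$ acts on the universal cover of $\Xgal$ with the inertia groups as stabilisers, and the quotient by $A_1$ is $X$. The stabilisers in $A_1$ are generated by reflections. By \cite{Ar}, $\pi_1(X)$ is $A_1$ modulo the subgroup generated by the stabilisers.
\qed\medskip

We call a presentation of $\Pi$ a {\em Wirtinger presentation} if the generators are finitely many meridians, including one for each component of $D$, and every relation equates two conjugates of generators. Suppose that $B=B'\times\CC$ with $B'$ simply connected, and that $D$ is defined by a monic polynomial in the last variable. Then the theorem of Zariski and van~Kampen gives such a presentation, with generators in a general line $\{b\}\times\CC$.

For a cover $f:X\to\PP^m$ we write $\widehat f:\hX\to\CC^{m+1}-\{0\}$ for its pull-back. We write $\faff:\Xaff\to\Aff^m$ for its restriction to the complement of a general hyperplane $\{y_0=0\}$. If $f$ is simply branched we put $C^{\rm aff}:=\Cox(\faff)$ and denote its image in $\pi_1(\Xgal)$ by $C^{\rm proj}$. For generic projections of smooth surfaces these are the groups of \cite{Li}.

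\begin{Lemma}\label{cone}
Let $f:X\to\PP^m$ be simply branched, with $X$ connected and $m\geq2$. The inclusion of $\Aff^m=\{y_0=1\}$ into $\CC^{m+1}-\{0\}$ induces isomorphisms
$$A(\faff)\cong A(\widehat f\,),\qquad\pi_1(\Xgalaff)\cong\pi_1(\hXgal),\qquad\pi_1(\Xaff)\cong\pi_1(\hX).$$
The first one matches the reflections. It sends the class $\delta$ of a large circle in a general line to the class of a fibre of the $\CC^*$-bundle.
\end{Lemma}
\prf
Removing $\{y_0=0\}$ and the cone over $D$ from $\CC^{m+1}$ leaves $\CC^*\times(\Aff^m-D)$. Putting $\{y_0=0\}$ back identifies the generator of $\pi_1(\CC^*)$ with $\delta$. As the hyperplane is general, $\delta$ is central in $\pi_1(\Aff^m-D)$, cf.\ \cite[Lemma 4.1]{Li}. So the two groups $\Pi$ agree. The groups $\Pi_y$ are constant along the strata of a Whitney stratification of $D$, and no stratum lies at infinity. Hence $A(\faff)\cong A(\widehat f\,)$, and Lemma \ref{basic} gives the rest.
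\qed

\section{Reflections and Liedtke's construction}\label{groups}

Let $n\geq5$. For a group $G$, let $\KK(G,n)$ be the kernel of the product map $G^n\to G^{\rm ab}$. Write $G=F/N$ with $F$ free, and put
$$\tK(G,n):=\KK(F,n)/R,\qquad R:=\{(\nu_1,\dots,\nu_n)\in N^n\,|\,\nu_1\cdots\nu_n\in[F,N]\}.$$
Here $R$ is the normal closure of $\KK(N,n)$ in $F^n$. By \cite[Theorem 2.4 and Corollary 2.7]{Li}, the group $\tK(G,n)$ is independent of the presentation, its abelianisation is $(G^{\rm ab})^{n-1}$, and there is a central extension
\begin{equation}\label{central}
0\to H_2(G,\ZZ)\to\tK(G,n)\to\KK(G,n)\to1 .
\end{equation}
The kernel $H_2(G,\ZZ)=(N\cap[F,F])/[F,N]$ is embedded in the first coordinate.

Put $\EE(F,n):=\KK(F,n)\rtimes\Sym_n$ and $\tE(G,n):=\tK(G,n)\rtimes\Sym_n$. For $\gamma\in F$ let $\gamma^{(i)}$ be its copy in the $i$-th factor. The elements
$$r_{ij}(\gamma):=\gamma^{(i)}\,(\gamma^{(j)})^{-1}\,(i\,j)$$
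form a conjugacy class of involutions that generates $\EE(F,n)$. We call them and their images in $\tE(G,n)$ {\em reflections}. Two reflections over different transpositions are simultaneously conjugate under $F^n$ to these transpositions, so they satisfy the Coxeter relations. The image of $r_{ij}(\gamma)$ in $\tE(G,n)$ depends only on $\gamma N$. Thus the reflections of $\tE(G,n)$ map injectively to $G^n\rtimes\Sym_n$.

We need the following presentation, which is \cite[Theorem 2.11]{Li} and rests on work of Rowen, Teicher and Vishne \cite{RTV}.

\begin{Theorem}\label{rtv}
Let $F$ be free on $\gamma_2,\dots,\gamma_d$ and let $n\geq5$. Put $s_1:=(1\,2)$ and $s_i:=r_{12}(\gamma_i)$. Then $\EE(F,n)$ is obtained from $\Sym_n$ by adjoining $s_2,\dots,s_d$, subject to $s_i^2=1$ and to the Coxeter relations between $\sigma s_i\sigma^{-1}$ and $s_j$, for all $i,j$ and all $\sigma\in\Sym_n$ with $\sigma\{1,2\}\neq\{1,2\}$.
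\end{Theorem}

Let $f:X\to B$ be as in Lemma \ref{basic} and put $G:=\pi_1(X)$. Choose paths from the base point of $X$ to the $n$ points of the base fibre. Lifting loops defines a homomorphism $\theta:A(f)\to G^n\rtimes\Sym_n$, which sends every reflection to some $r_{ij}(g)$. Other choices of paths give the conjugates of $\theta$ under $G^n$. The next result is Liedtke's theorem in the generality that we need, and the proof follows his outline.

\begin{Proposition}\label{structure}
Assume that $n\geq5$ and that $\Pi$ has a Wirtinger presentation. Then $\theta$ lifts to an isomorphism
$$\widetilde\theta\,:\,A(f)/\Cox(f)\;\to\;\tE(G,n)$$
that maps reflections to reflections. This lift is unique.
\end{Proposition}
\prf
Put $A:=A(f)/\Cox(f)$ and note that $\theta$ factors through $A$. Choose reflections $a_i$ over $(i\;i{+}1)$. They generate a copy of $\Sym_n$ in $A$, and every generator of $\Pi$ is conjugate under it to a reflection over $(1\,2)$. Theorem \ref{rtv} gives a free group $F$ and a surjection $\rho:\EE(F,n)\to A$ that maps reflections onto reflections.

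Conjugation by $\gamma^{(1)}(\gamma^{(3)})^{-1}$ and by $(\gamma^{(2)})^{-1}\gamma^{(3)}$ sends $r_{12}(x)$ to $r_{12}(\gamma x)$ and to $r_{12}(x\gamma)$. So the relation $\rho(r_{12}(x))=\rho(r_{12}(x'))$ is congruence modulo a normal subgroup $N$ of $F$. The elements $\nu^{(i)}(\nu^{(j)})^{-1}$ with $\nu\in N$ lie in $\ker\rho$ and normally generate $R$ in $\EE(F,n)$. We obtain a surjection $\bar\rho:\tE(F/N,n)\to A$ that is bijective on reflections.

Send every generator of $\Pi$ to the unique reflection of $\tE(F/N,n)$ above it. Both sides of a Wirtinger relation go to reflections with the same image in $A$. Hence we get a homomorphism on $\Pi$, which sends every meridian to the reflection above it. For the same reason, the images of the meridians at a point $y$ obey the same conjugation rules as the transpositions in $\psi(\Pi_y)$. For involutions, these rules present $\psi(\Pi_y)$. So our homomorphism factors through $A(f)$, and then through $A$. It is a surjective section of $\bar\rho$. Thus $\bar\rho$ is an isomorphism.

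In $\tE(F/N,n)$, the stabiliser of the first letter modulo its reflections is $F/N$, via the first coordinate. By Lemma \ref{basic}, the first coordinate of $\theta$ identifies this group with $G$. If the paths are chosen so that $\theta(a_i)=(i\;i{+}1)$, then $\bar\rho^{-1}$ is the required lift. For other paths we conjugate by an element of $F^n$. Uniqueness holds because $\theta$ determines the lift on reflections.
\qed

\section{Fibres that occur in codimension two}\label{local}

In this section $X\subset\PP^r$, $r\geq4$, is a nondegenerate normal surface of degree $n\geq5$ that is not a cone. Its Gauss map is generically finite. Otherwise $X$ would be the tangent surface of a curve \cite{GH}, which is singular along that curve.

Let $V$ be the space of linear forms on $\PP^r$, and let $H_w$ be the divisor of $w\in V$ on $X$. A three-dimensional subspace $E\subset V$ without base points defines a projection $f_E$. The points of its target are the two-dimensional subspaces $U\subset E$, and the fibre over $U$ is the base scheme $X_U$. For general $E$ the map $f_E$ is simply branched.

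Consider the open subset of the Grassmannian of all $U\subset V$ such that $X_U$ is finite and $H_u$ is smooth for general $u\in U$. There $X_U=\sum k_ix_i$ is a divisor on $H_u$, and we call $\sum(k_i-1)$ the {\em weight} of $U$. A general tangent hyperplane of a smooth curve has weight one. So the locus of weight at least two has codimension at least two. Let $\Sigma$ be a component of this locus of codimension exactly two. The following lemma is related to the study of foci by Ciliberto and Flamini \cite{CF}.

\begin{Lemma}\label{dichotomy}
Let $U\in\Sigma$ be general. Then one of the following holds.
\begin{enumerate}
\item[(a)] A general $E$ containing $U$ is general among all three-dimensional subspaces. If $X_U$ has more than one multiple point, then $f_E$ has two folds and no other ramification over $U$, and $U$ is a node of the branch curve. If $X_U$ has a single multiple point and its length is three, then $f_E$ has a Whitney cusp there.
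\item[(b)] There is a subvariety $T\subset\PP(V)$ of codimension three such that $U=\langle w,u\rangle$ with $w\in T$ and $u\in V$ general. A general $E$ contains no member of $\Sigma$.
\end{enumerate}
\end{Lemma}
\prf
Let $x$ be a point of length $k\geq2$ in $X_U$, and let $w\in U$ be the member that is singular at $x$. In local coordinates $(t,u)$ we have $w=t^k\cdot\mbox{unit}+ug$ with $g(x)=0$. A tangent vector $(\dot w,\dot u)$ to $\Sigma$ preserves the $k$-fold zero, so $\dot w-g\dot u$ is divisible by $t^{k-1}$ on $H_u$. Hence the conormal space of $\Sigma$, which is a two-dimensional subspace of $U\otimes(V/U)^*$, contains
\begin{equation}\label{conormal}
w\otimes{\rm ev}_x\qquad\mbox{and, if $k\geq3$,}\qquad w\otimes\partial_t-(\partial_tg)(x)\,u\otimes{\rm ev}_x .
\end{equation}
As $X$ is embedded, evaluations at two different points are independent, and so are ${\rm ev}_x$ and $\partial_t$.

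Suppose that there are multiple points $x_1,x_2$ whose singular members $w_1,w_2$ are independent. Then the $w_i\otimes{\rm ev}_{x_i}$ span the conormal space, which therefore contains no further tensor of the form (\ref{conormal}). So both points have length two and there is no other multiple point. The two branches of the branch curve have the distinct tangents $w_i=0$. Suppose instead that there is a single multiple point and that $(\partial_tg)(x)\neq0$. For $k=3$ this is the condition for a Whitney cusp. In both cases the plane of $E=U+\CC s$, for general $s$, meets $\Sigma$ transversally at $U$, because its tangent vectors are those with $\dot w,\dot u\in\CC s$. So the irreducible variety of pairs $U\subset E$ with $U\in\Sigma$ dominates the Grassmannian of all $E$. This is (a).

In the remaining cases the conormal space is $w\otimes\widehat l$, where $\widehat l$ is the cone over a line $l\subset\PP^r$ on which $U$ vanishes. Let $T$ be the closure of the image of the map $U\mapsto[w]$. The embedded tangent space of $T$ at $w$ consists of forms vanishing on $l$, so $\dim T\leq r-2$. If equality held, $w$ would determine $l$. The fibres of our map would then have dimension at most $r-3$, contradicting $\dim\Sigma=2r-4$. Hence $\dim T=r-3$ and the general fibre is dense in $\PP(V/w)$. This is (b).
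\qed\medskip

We call $\Sigma$ {\em mobile} if the multiple points of its general members sweep out a dense subset of $X$.

\begin{Lemma}\label{special}
Let $\Sigma$ be mobile of type {\rm (b)} and let $w\in T$ be general. Then $H_w=2\Gamma_w+\Gamma'_w$, where $\Gamma_w+\Gamma'_w$ is reduced and $\Gamma_w$ lies in a plane $P_w$. Every component of $\Gamma_w$ contains a point $x$ such that
\begin{enumerate}
\item[(i)] $X$ is singular at $x$, and $w$ vanishes on no component of the tangent cone of $X$ at $x$, or
\item[(ii)] $X$ and $\Gamma_w$ are smooth at $x$, and $x\in\Gamma'_w$.
\end{enumerate}
\end{Lemma}
\prf
The embedded tangent space of $T$ at $w$ consists of the forms $\dot w$ vanishing on some plane $P_w$. Along a component of $H_w$ of multiplicity $k$, each $\dot w$ vanishes to order at least $k-1$. It vanishes to order at least $k$ if the component does not move with $w$. So all multiple components lie in $P_w$. One of them moves, hence $P_w$ moves. Along a multiple component that is fixed or has $k\geq3$, the tangent plane of $X$ equals $P_w$. For a fixed component this is impossible since $P_w$ moves. For a moving one it is impossible since the Gauss map is generically finite. This proves the first assertion, and shows that every component of $\Gamma_w$ moves.

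Call $x$ a base point if it lies on the general $\Gamma_w$. If the general $w$ vanished on a component of the tangent cone at a base point, then so would all $\dot w$, and $P_w$ would be this fixed component. Hence base points are singular points of $X$ and satisfy (i). Conversely, $X$ has finitely many singular points, so those on $\Gamma_w$ are base points.

We claim that two general curves $\Gamma_w$ and $\Gamma_{w'}$ meet on the smooth locus of $X$ in a scheme of length at most one. Otherwise any two of the planes $P_w$ share a line. Such planes lie in a common $\PP^3$ or contain a common line $l$. The first alternative contradicts $r\geq4$. In the second, $\Gamma_w\cap\Gamma_{w'}$ lies in the finite set $\Gamma_w\cap l$, so it consists of base points. These are singular, which proves the claim.

It follows that $\Gamma_w$ is smooth at every smooth point $x$ of $X$. Indeed, let $g_\tau$ be a local equation of $\Gamma_{w(\tau)}$ along a general arc through $w$. As $w$ is general, a singular point at $x$ would persist along the arc, and so $\dot g(x)=0$. Every component moves, so the ideal $(g_0,\dot g)$ would have finite colength, and this would be at least two. Then $g_0$ and $(g_\tau-g_0)/\tau$ would have at least two common zeros near $x$, counted with multiplicity, against the claim.

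Now consider a component of $\Gamma_w$ in the smooth locus of $X$. It meets no other component of $\Gamma_w$. Since $H_w$ is connected, either it meets $\Gamma'_w$, which gives (ii), or $H_w$ is twice this component. In the latter case $\Gamma_w^2=n/4>1$, against the claim.
\qed\medskip

The last line is where the Veronese surface is excluded.

For either type, write a general $U\in\Sigma$ as $\langle u,w\rangle$ with $u\in U$ general. Choose general $s,v\in V$ and put
$$f_\varepsilon=(\lambda,y):=\Big(\frac us,\;\frac{w+\varepsilon v}{s}\Big)\;:\;X-H_s\to\Aff^2 .$$
For small $\varepsilon\neq0$ this is the affine part of a general projection. Fix a small disc around the origin in the line $\lambda=0$, and then take $\varepsilon$ much smaller. We let $\Theta_\Sigma\subseteq A(f_\varepsilon)$ be the subgroup generated by the meridians in this disc.

\begin{Proposition}\label{inject}
If $\Sigma$ is mobile, then $\psi$ is injective on $\Theta_\Sigma$.
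\end{Proposition}
\prf
In case (a), $f_0$ is itself general. The family $f_\varepsilon$ is then equisingular, and $\Theta_\Sigma$ lies in an inertia group.

In case (b) we take $w\in T$ and put $e:=\deg\Gamma_w$. The branch curve of $f_0$ consists of the line $y=0$ and a curve $D'$. Along $D'$ the branching is simple, because on the smooth curve $H_u$ a general pencil through $w$ has no other member of weight at least two. Away from finitely many values of $\lambda$, the line $y=0$ splits for $\varepsilon\neq0$ into $e$ sheets
\begin{equation}\label{sheets}
y=\varepsilon\,(v/s)(p)+O(\varepsilon^2),\qquad p\in\Gamma_w,\quad\lambda(p)=\lambda .
\end{equation}
They are disjoint, since $\lambda$ and $v/s$ are affine coordinates on $P_w$. The group $\Theta_\Sigma$ is generated by one meridian of each sheet, and these have disjoint transpositions. So it suffices to show that each of them is central in $\Theta_\Sigma$. We may move the disc along a path in the $\lambda$-line that avoids the exceptional values. In this way a given sheet can be brought close to a point $x$ as in Lemma \ref{special}.

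After a translation we may assume $u(x)=v(x)=0$, so that $H_u$ is now a general hyperplane section through $x$. Let
$$\Omega:=\{|\lambda|\leq\eta,\;|y|\leq\eta'\},\qquad0<|\varepsilon|\ll\eta'\ll\eta\ll1 .$$
Let $X_x$ be the component of $f_\varepsilon^{-1}(\Omega)$ containing $x$. Let $\mu$ be its degree and $D_x$ its branch curve. The rest of the branch curve in $\Omega$ consists of graphs $D_j$ of the form (\ref{sheets}), one for each point $x_j\neq x$ of $\Gamma_w\cap H_u$. We note that the topology of $X_x\to\Omega$ does not depend on the shape of the small polydisc, if $\varepsilon$ is chosen last. Indeed, between two such polydiscs, $D_x$ arises from the disjoint annuli of the curve for $\varepsilon=0$ by a small isotopy and by replacing the annulus in $y=0$ with the unramified sheets (\ref{sheets}).

\smallskip
{\em Step 1: The group $A(X_x\to\Omega)$ is $\Sym_\mu$.}

In case (i), $w$ vanishes on no tangent line of a branch of $H_u$ at $x$. So on each branch the order of $w+\varepsilon v$ at $x$ is the multiplicity of the branch, for all small $\varepsilon$ including $0$. Hence $f_\varepsilon$ is unramified along $H_u-\{x\}$ in a neighbourhood of $x$ that is independent of $\varepsilon$. Thus $D_x$ meets the line $\lambda=0$ only in the origin. In a polydisc that is thin in the $\lambda$-direction, the fundamental group of the complement of $D_x$ is generated by the meridians in any general vertical disc. Letting this disc tend to $\lambda=0$, we see that the group is the inertia group of the origin.

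In case (ii), take local coordinates $(\lambda,t)$ at $x$. By Weierstra\ss{} preparation, $X_x$ is defined over $\Omega$ by a monic polynomial of degree $\mu$ in $t$. Equating it with $\prod(t-t_i)$ exhibits the Galois closure as a complete intersection surface in $\Omega\times\CC^\mu$, depending holomorphically on $\varepsilon$. For $\varepsilon=0$ the cover $X_x\to\Omega$ is still simply branched, because $\Gamma_w$ is smooth at $x$. So this surface has at most an isolated singularity. Every nearby fibre of a deformation of an isolated complete intersection surface singularity is a bouquet of $2$-spheres up to homotopy, see \cite{Ha} and \cite[Chapter 5]{Lo}. Now apply Lemma \ref{basic}.

\smallskip
{\em Step 2: This group is generated by the meridians in the horizontal disc $y=\eta'/2$.}

These map to transpositions, so we have to show that the preimage of the disc in $X_x$ is connected. We may put $\varepsilon=0$. The preimage is then the Milnor fibre of $w/s$ at $x$. The total space $X_x-H_w$ of the Milnor fibration is connected, as $X$ is normal. If the fibre has $q>1$ components, then $w/s$ has a $q$-th root on $X_x-H_w$, and this root extends to $X_x$ by normality. In case (ii) this is impossible, since $H_w$ has a reduced component through $x$. In case (i) it would put $w/s$ into the square of the maximal ideal, so that $w$ would vanish on the tangent cone.

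\smallskip
{\em Step 3: In the group $A$ of the whole cover over $\Omega$, the meridians of $D_x$ generate a copy of $\Sym_\mu$ that commutes with all meridians of the $D_j$.}

We argue as Oka and Sakamoto \cite{OS} do for transversal plane curves. The fibre over a point of $D_j\cap D_x$ lies in the smooth locus of $X$ and has two multiple points. It is curvilinear, since the differential of a general projection vanishes at no smooth point. By Lemma \ref{dichotomy} and the generality of $f_\varepsilon$, the point is a node. So $D_j$ is transversal to $D_x$.

The numbers $(v/s)(x_j)$ are distinct and non-zero. As $\eta$ is small, the projections to the $y$-line of the $D_j$ and of $D_x\cap\{|\lambda|=\eta\}$ lie in discs that are small compared with their mutual distances. Only finitely many vertical translates of $D_j$ fail to be transversal to $D_x$. We translate the $D_j$ one after the other into the region $\eta'/2<|y|<\eta'$, avoiding these translates and keeping the small discs disjoint. By Thom's isotopy lemma, this does not change the topological type of $(\Omega,D_x,\bigcup D_j)$, and we carry the cover along.

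In that region $D_x$ is unramified over the $y$-line, and the $D_j$ are almost horizontal. There the complement of the branch curve is a bundle of punctured horizontal discs, with trivial monodromy around each $D_j$. So our group is generated by the image of the group of the polydisc $|y|\leq\eta'/2$ and by one meridian of each $D_j$, and these meridians commute with the group of the disc $y=\eta'/2$. By Steps 1 and 2, the polydisc and the disc have the same image $\Sym_\mu$. This subgroup is therefore normal, and so is its centraliser. Step 3 follows.

\smallskip
Finally, take the vertical disc at $\lambda=\eta$. The meridians of the sheets belonging to $D_x$ are disjoint transpositions in $\Sym_\mu$. So they commute with each other, and by Step 3 with the remaining meridians.
\qed

\section{The Coxeter relations}\label{coxeter}

\begin{Theorem}\label{surface}
Let $X\subset\PP^r$ be a normal surface of degree $n\geq5$ and $f:X\to\PP^2$ a general projection. Then $\Cox(\faff)$ is trivial.
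\end{Theorem}

We may assume that $X$ is nondegenerate. If $X$ is a cone, then $D$ is a union of concurrent lines and $A(\faff)$ is an inertia group. If $r=3$, then $\hXgal$ is the complement of the vertex in a three-dimensional cone defined by $n$ equations in $\CC^{n+3}$. Such a space is simply connected \cite{Ha}. In both cases $A(\faff)=\Sym_n$, by Lemmas \ref{basic} and \ref{cone}. So we may assume that $X$ is as in Section \ref{local}.

\subsection*{A local system of groups}

Fix general $u,s\in V$ and a general five-dimensional subspace $V'\subseteq V$ containing them. Then $V'/u$ embeds $C:=H_u$ as a smooth nondegenerate curve in $\PP^3$. The points $h$ of the dual space $\check\PP^3$ are the planes in $\PP^3$, or equivalently the two-dimensional subspaces of $V'$ containing $u$. Let $h_\infty:=\langle u,s\rangle$, which is a general plane. Let $\check C\subset\check\PP^3$ be the irreducible surface of tangent planes.

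The planes of weight at least two form finitely many curves and points. We call such a curve {\em essential} if it is not a line. Along an essential curve the multiple points move on $C$, since the planes with a given multiple point form a line. By Kleiman's transversality theorem, a general point of an essential curve is a general point of some $\Sigma$. This $\Sigma$ is mobile, because $C$ meets a fixed curve on $X$ in a finite set.

Let $Q\subset\PP^3$ be the finite set consisting of $C\cap h_\infty$ and of the points $l\cap h_\infty$, where $l$ runs through the axes of the pencils that are inessential curves. Put
$$M:=\{h\in\check\PP^3-\check C\,|\,h\cap Q=\emptyset\}.$$
The planes of an essential curve have at most one common point, and it does not lie on $h_\infty$. So the general one misses $Q$.

For $h=\langle u,w\rangle$ consider the map $(u/s,w/s):X-H_s\to\Aff^2$. Intrinsically, its target is the set of all $U\subset h+\CC s$ with $s\notin U$. This affine plane contains the point $h$. It also contains the line $\ell_h$ of $\check\PP^3$ through $h$ and $h_\infty$, with $h_\infty$ removed, and the branch curve meets $\ell_h$ in $\ell_h\cap\check C$. For $h$ outside $\check C$ and outside some cone with vertex $h_\infty$, these maps form a topologically locally trivial family of general projections. Their groups $A_h$, based at $h$, form a local system. Parallel transport preserves reflections and is compatible with the action on $h\cap C$. A loop in $\ell_h$ acts on $A_h$ as conjugation by its class.

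\begin{Lemma}\label{extend}
The local system $A_h$ extends to $M$.
\end{Lemma}
\prf
We have to show that the monodromy around each component of the cone that meets $M$ is trivial. The group $A_h$ is a quotient of $\pi_1(\ell_h-\check C,h)$, and the monodromy is induced by the braid that the points of $\ell_h\cap\check C$ describe. For $h\in M$ the pencil $\ell_h$ has no base point on $C$. By the Hurwitz formula it is transversal to $\check C$, unless it contains a plane of weight at least two. So the braid is trivial, except around the cone over an essential curve.

In that case the braid is supported in a small disc near a general point of the curve. Hence the monodromy fixes the standard generators outside the disc, and preserves the subgroup generated by those inside. This subgroup is a conjugate of $\Theta_\Sigma$. The monodromy commutes with $\psi$, since our loop is contractible in $\check\PP^3-\check C$. By Proposition \ref{inject} it is the identity.
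\qed\medskip

We record how the local system looks near $\check C$.

Call a plane {\em simple} if it has weight one and its point of contact is not on $h_\infty$. At a simple plane, $\check C$ is smooth and transversal to the line through $h_\infty$. For $h\in M$ nearby, the short meridian in $\ell_h$ defines a reflection $r_h\in A_h$, which we call the {\em local reflection}. It is a parallel section near the connected set of simple planes. Every reflection is obtained from a local reflection by parallel transport, because the meridians in $\ell_h$ generate $A_h$.

Next, let $\mathcal N$ be a small polydisc around a general point of an essential curve, fibred by discs in the lines $\ell_h$. Then $\pi_1(\mathcal N-\check C)$ is generated by the loops in one general disc. So on $\mathcal N-\check C=\mathcal N\cap M$ there is a parallel subgroup $\Theta\cong\Theta_\Sigma$ with the following properties. It contains the local reflections at the simple planes in $\mathcal N$. Every loop acts as conjugation by an element of $\Theta$ that has the same permutation as the loop. Finally, $\psi$ is injective on $\Theta$.

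\subsection*{Pencils through secant lines}

For an effective divisor $\xi\in C^{(2)}$ of degree two, let $\Lambda_\xi\subset\check\PP^3$ be the pencil of planes containing $\xi$. Fix a general $x_0\in C$. A plane contains only finitely many tangent lines, and only finitely many tangent lines meet a given line. So the pencil $\Lambda_{2x_0}$ consists of simple planes and of finitely many general points $h_i$ of essential curves. Choose neighbourhoods $\mathcal N_i$ of these, with subgroups $\Theta_i$ as above.

Let $\xi=x+x'$ be general and close to $2x_0$. Then $\Lambda_\xi$ is the union of discs $\Delta_i\subset\mathcal N_i$ and a remainder $\Lambda'_\xi$ that is close to simple planes. The remainder does not meet $\check C$. On $\Lambda'_\xi\cap M$ the local reflection $r_h$ is defined, and its permutation is $(x\,x')$.

\begin{Lemma}\label{section}
The section $r_h$ extends to a parallel section over $\Lambda_\xi\cap M$. Over $\Delta_i$ it takes values in $\Theta_i$.
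\end{Lemma}
\prf
On the boundary of $\Delta_i$ we have $r_h\in\Theta_i$. A loop in $\Delta_i\cap M$ acts as conjugation by an element of $\Theta_i$. The permutation of this element fixes $x$ and $x'$, since these are base points of the pencil. As $\psi$ is injective on $\Theta_i$, the element commutes with $r_h$.
\qed\medskip

\par\noindent{\sc Proof of Theorem \ref{surface}.}\quad
Let $a,b\in A_h$ be reflections with $\psi(a)\neq\psi(b)$. After parallel transport we may assume that $h\in\Lambda'_\xi$ and $a=r_h$. There is a path $\gamma$ in $M$ from $h$ towards a general point $h'$ of $\check C$ that transports $b$ to the local reflection. We claim that such a path can be found inside $\Lambda_\xi$, ending at some simple plane.

Let $I:=\{(\xi,h)\,|\,h\in\Lambda_\xi\}$. It is a $\PP^1$-bundle over $C^{(2)}$, and a finite cover of $\check\PP^3$ that is unramified outside $\check C$. Lift $\gamma$ to $I$, starting at $(\xi,h)$, and let $(\xi',h')$ be the end point. The divisor $\xi'$ is reduced, since $\psi(a)\neq\psi(b)$. Let $J$ be the component of the preimage of $\check C$ that contains $(\xi',h')$.

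Suppose that $J$ does not dominate $C^{(2)}$. Then it is a union of fibres, so $\Lambda_{\xi'}\subset\check C$. By Bertini's theorem the line spanned by $\xi'$ is tangent to $C$, necessarily at the point of contact of $h'$. So a general tangent line of $C$ contains a second point of $C$. By a theorem of Kaji \cite{Ka}, this does not happen for a smooth complex curve that is not contained in a plane. Hence $J$ dominates $C^{(2)}$.

Over a dense Zariski open subset $S$ of $C^{(2)}$, the preimage of $\check\PP^3-M$ in $I$ is an unramified multisection, and $J$ consists of simple planes. We may assume that the lifted path lies over $S$. Trivialise the bundle of punctured lines along the image of the path in $S$. This deforms the path into the fibre over $\xi$. During the deformation its initial point stays fixed, its interior stays over $M$ and its end point slides along $J$. Since the local reflection is parallel along simple planes, the claim follows.

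The new path ends in some $\Delta_i$. It transports $b$ into $\Theta_i$, and by Lemma \ref{section} it transports $a$ into $\Theta_i$ as well. As $\psi$ is injective on $\Theta_i$, the order of $ab$ equals that of $\psi(ab)$.
\qed

\section{The fundamental groups of the Galois closures}\label{results}

We can now treat all finite projections. Recall that $G=\pi_1(\hX)$ and that $z\in G$ is the class of a fibre.

\begin{Theorem}\label{main}
Let $f:X\to\PP^m$ be a finite projection of degree $n\geq5$ with $m\geq2$. Then
$$\pi_1(\hXgal)\;\cong\;\tK(G,\,n).$$
If $f$ is simply branched, then $C^{\rm aff}$ is trivial and $\pi_1(\Xgalaff)\cong\tK(\pi_1(\Xaff),n)$.
\end{Theorem}
\prf
First let $f$ be given by general sections of $\LL$. By Bertini's theorems, its restriction $f'$ over a general plane is a general projection of a normal surface. By the theorem of Zariski and van~Kampen, $A(f'^{\,\rm aff})\to A(\faff)$ is surjective, and also surjective on reflections. So $\Cox(\faff)$ is trivial by Theorem \ref{surface}. The assertions follow from Proposition \ref{structure} and Lemma \ref{cone}.

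Now let $f=f_0$ be arbitrary. Deform its sections in a general direction. This gives finite projections $f_t$, for $t$ in a small disc $\Delta$, which are general for $t\neq0$. The space $\hX$ is the complement of the zero section in $\LL^{-1}$ and does not depend on $t$. The cover
$$\Phi=(\widehat f_t,t)\;:\;\hX\times\Delta\to(\CC^{m+1}-\{0\})\times\Delta$$
is simply branched, since $f_0$ is generically unramified. Its Galois closure $Y$ has the Galois closure of $\widehat f_t$ as its fibre over $t$. It is a $\CC^*$-bundle over a space that is proper over $\Delta$. So for small $\Delta$ the inclusion of the central fibre $\hXgal$ into $Y$ is a homotopy equivalence.

In suitable coordinates, the branch divisor of $\Phi$ is defined in $\CC^{m+1}\times\Delta$ by a polynomial that is monic in one variable. Its complement therefore has a Wirtinger presentation whose generators lie in a slice $t\neq0$. So $A(\widehat f_t)\to A(\Phi)$ is surjective, also on reflections, and $\Cox(\Phi)$ is trivial. Proposition \ref{structure} identifies both groups with $\tE(G,n)$. By its uniqueness statement, the map between them becomes the identity. This proves the first assertion.

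If $f$ is simply branched, then $A(\widehat f\,)\to A(\Phi)$ is an isomorphism by Lemma \ref{basic}, and it sends reflections to reflections. So $\Cox(\widehat f\,)$ is trivial, and Lemma \ref{cone} gives the second assertion.
\qed\medskip

Write $G=F/N$ with $F$ free, and let $\zeta\in F$ lift $z$. Then $\pi_1(X)=F/N'$ with $N'=\langle N,\zeta\rangle$, and $[F,N']\subseteq N$. A general curve section $C$ of $X$ is smooth, and defines a class in
$$H_2(\pi_1(X),\ZZ)=(N'\cap[F,F])/[F,N'] .$$
We normalise Hopf's isomorphism so that this class is represented by $\prod[\alpha_i,\beta_i]$, where the $\alpha_i,\beta_i$ lift the images of a positively oriented standard system of generators of $\pi_1(C)$. Let $c\in N'\cap[F,F]$ be any representative.

\begin{Theorem}\label{projective}
Let $f:X\to\PP^m$ be a finite projection of degree $n\geq5$ with $m\geq2$. Then $c$ maps to $z^n$ in $G$, the element $\delta:=(c\,\zeta^{1-n},\zeta,\dots,\zeta)$ is central in $\tK(G,n)$, and
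$$\pi_1(\Xgal)\;\cong\;\tK(G,\,n)/\langle\delta\rangle .$$
\end{Theorem}
\prf
The group $\pi_1(\Xgal)$ is the quotient of $\pi_1(\hXgal)$ by the class of a fibre, which is central. The deformation in the previous proof preserves this class. So we may assume that $f$ is general. By Lemma \ref{cone}, we have to compute $\widetilde\theta$ on a large circle in a general line $\ell\subset\Aff^m$.

The preimage $C^\circ$ of $\ell$ is a general curve section with $n$ punctures. Its fundamental group is free, so $\pi_1(C^\circ)\to G$ lifts to $F$. Lifting loops to $C^\circ$ now gives a homomorphism $\pi_1(\ell-D)\to F^n\rtimes\Sym_n$. It sends meridians to reflections, so it takes values in $\EE(F,n)$ and induces $\widetilde\theta$. The large circle goes to $(\delta_1,\dots,\delta_n)$, where $\delta_i$ comes from the $i$-th boundary loop of $C^\circ$. We choose the paths to the base fibre inside $C^\circ$ in such a way that
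$$\delta_1\cdots\delta_n=\prod[\alpha_i,\beta_i]=:c_0 .$$
Every $\delta_i$ maps to $z$, so $\delta_i=\zeta\nu_i$ with $\nu_i\in N$. Modulo $[F,N]$ the $\nu_i$ are central, and their product is $c_0\zeta^{-n}$. By the definition of $R$, the tuple $(\delta_1,\dots,\delta_n)$ equals $(c_0\zeta^{1-n},\zeta,\dots,\zeta)$ in $\tK(G,n)$.

It remains to compare $c$ with $c_0$. They differ by an element of $[F,N']$. The map $\gamma\mapsto[\gamma,\zeta]$ is a homomorphism from $F$ onto $[F,N']/[F,N]$, so $c\equiv[\gamma,\zeta]\,c_0$ modulo $[F,N]$ for some $\gamma$. Conjugation by $\gamma^{(2)}$ is an automorphism of $\tK(G,n)$ that carries the tuple for $c_0$ to the tuple for $c$.
\qed\medskip

The cyclic group in \cite[Theorem 4.5]{Li} is $Z=\langle\delta\rangle\cap H_2(G,\ZZ)$.

\begin{Corollary}\label{Z}
There is a central extension
$$0\to H_2(G,\ZZ)/Z\to\pi_1(\Xgal)\to\KK(G,n)/\langle(z,\dots,z)\rangle\to1 .$$
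If $z$ has infinite order, then $Z=0$. If $z$ has order $k$, then $Z$ is generated by the class of $c^k$.
\end{Corollary}
\prf
The image of $\delta$ under (\ref{central}) is $(z,\dots,z)$, which has the same order as $z$. If this order is $k$, then $\zeta^k$ and $c\zeta^{-n}$ lie in $N$, and so $\delta^k\equiv(c^k,1,\dots,1)$ modulo $R$.
\qed

\begin{Corollary}\label{simple}
We have $b_1(\Xgal)=(n-1)\,b_1(X)$, and $\pi_1(\Xgal)$ is finite if and only if $\pi_1(X)$ is. If $X$ is simply connected and $d$ is the divisibility of $c_1(\LL)$ in $H^2(X,\ZZ)$, then $\pi_1(\Xgal)\cong(\ZZ/d\ZZ)^{n-2}$.
\end{Corollary}
\prf
Since $z^n\in[G,G]$, the classes of $z$ and $\delta$ in the abelianisations are torsion. This gives the Betti number. If $\pi_1(X)$ is finite, then $[G,G]$ is finite by Schur's theorem. Hence $G$ is finite, and so is $\tK(G,n)$ by (\ref{central}). Conversely, $\pi_1(\Xgal)$ maps onto $\pi_1(X)$. If $X$ is simply connected, the homotopy sequence of $\hX\to X$ gives $G=\langle z\rangle\cong\ZZ/d\ZZ$. Then $H_2(G,\ZZ)=0$, and the last $n-1$ coordinates identify $\tK(G,n)$ with $G^{n-1}$ and $\delta$ with $(z,\dots,z)$.
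\qed\medskip

When $X$ is singular, one may also ask for the smooth locus of the normalised Galois closure.

\begin{Proposition}\label{smooth}
Let $X\subset\PP^r$ be normal of dimension $m\geq2$ and degree $n\geq5$, and let $f$ be a general projection. Assume that a general surface section of $X$ is not swept out by plane curves. Then the smooth locus of the normalisation of $\Xgalaff$ has fundamental group $\tK(\pi_1(\Xaff_{\rm sm}),n)$.
\end{Proposition}
\prf
Let $f^\circ$ be the restriction of $f$ over $\Aff^m-{\rm Sing}(D)$. This removes subsets of codimension at least two from $\Xaff$ and from its normalised Galois closure, and what remains is smooth. The group $\Pi$ is unchanged, and $A(f^\circ)$ is its quotient by the squares of the meridians. By Proposition \ref{structure} it suffices to show that $\Cox(f^\circ)$ is trivial. As before, we may assume $m=2$.

By assumption $X$ is neither a cone nor a surface in $\PP^3$. By Lemma \ref{special} there is no mobile $\Sigma$ of type (b). A general osculating plane of $C$ has contact three. So by Lemma \ref{dichotomy} the essential curves correspond to nodes and Whitney cusps. Modulo squares of meridians, their local groups are $\Sym_2\times\Sym_2$ and $\Sym_3$. Thus $\psi$ is injective on the corresponding subgroups $\Theta_\Sigma$ of $A(f^\circ)$. With this, the arguments of Section \ref{coxeter} apply to $A(f^\circ)$ word for word.
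\qed

\section{Examples and counter-examples}\label{examples}

\subsection*{Finite projections}

\begin{Example}
Let $f:\PP^m\to\PP^m$ be any morphism given by forms of degree $k$, where $m\geq2$ and $n=k^m\geq5$. Then $\pi_1(\Xgal)\cong(\ZZ/k\ZZ)^{n-2}$ by Corollary \ref{simple}. This includes the map $(x_0^k:\dots:x_m^k)$, for which $\Xgal$ is a union of $(n-1)!$ copies of $\PP^m$.
\end{Example}

\begin{Example}\label{scroll}
Let $X$ be a smooth linear scroll of degree $n\geq5$ and dimension $m\geq2$ over a curve $C$ of genus $g\geq1$. As $X$ contains a line, $z$ is trivial and $G=\pi_1(C)$. A curve section maps isomorphically onto $C$, so $c$ generates $H_2(G,\ZZ)$. Corollary \ref{Z} gives
$$\pi_1(\Xgal)\;\cong\;\KK(\pi_1(C),\,n).$$
For $g=1$ this is $\ZZ^{2n-2}$, in agreement with the group $\ZZ^{10}$ found in \cite{AGTV} for $n=6$.
\end{Example}

\subsection*{Covers branched along dual curves}

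The following surfaces are ruled by curves of degree one, as in Example \ref{scroll}, but $\LL$ is only ample. They are the dualising coverings studied by Kulikov \cite{Ku}. We detect the additional part of the fundamental group by a cup product that vanishes on the Galois closure. Galois closures with vanishing cup products also occur in the work of Bastianelli, Pirola and Stoppino \cite{BPS}.

\begin{Theorem}\label{counter}
Let $C\subset\PP^2$ be a general curve of degree $n\geq5$. Let
$$X:=\{(x,l)\in C\times\check\PP^2\,|\,x\in l\}$$
and let $f:X\to\check\PP^2$ be the second projection. Then $X$ is smooth and $f$ is simply branched of degree $n$. The ramification curve is smooth and ample, and the branch curve is irreducible with only nodes and cusps. The groups $C^{\rm aff}$ and $C^{\rm proj}$ are infinite.
\end{Theorem}
\prf
The surface $X$ is a $\PP^1$-bundle over $C$. The ramification curve is the section given by the tangent lines. By adjunction its class is $\OO_C(n-2)\otimes\LL$, which is ample. It maps birationally onto the dual curve, which has only nodes and cusps since $C$ is general.

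Let $p:\Xgal\to C^n$ be the natural map, and let $\Delta_{ij}\subset C^n$ be the diagonal $x_i=x_j$. As $C$ is smooth, the secant line defines a morphism $C\times C\to\check\PP^2$, under which $\OO(1)$ pulls back to $(\OO_C(1)\boxtimes\OO_C(1))(-\Delta)$. On $\Xgal$ all pairs $x_i,x_j$ span the same line. Hence
$$p^*[\Delta_{ij}]=\eta_i+\eta_j-\eta\quad\mbox{in }H^2(\Xgal,\QQ),$$
where $\eta_i$ is the hyperplane class of the $i$-th factor and $\eta$ that of $\check\PP^2$. Therefore the class
$$\omega:=[\Delta_{12}]+[\Delta_{34}]-[\Delta_{13}]-[\Delta_{24}]\;\in\;H^2(C^n,\QQ)=H^2(\pi_1(C)^n,\QQ)$$
satisfies $p^*\omega=0$.

Put $\Gamma:=\pi_1(\Xgal)/C^{\rm proj}$. By Proposition \ref{structure}, the natural map from $\tK(\pi_1(\Xaff),n)$ to $\pi_1(C)^n$ factors as
$$\tK(\pi_1(\Xaff),n)\to\Gamma\stackrel{p_*}{\to}\pi_1(C)^n .$$
Suppose that $C^{\rm proj}$ is finite. Then $H^2(\Gamma,\QQ)=H^2(\pi_1(\Xgal),\QQ)$, and this injects into $H^2(\Xgal,\QQ)$. So $\omega$ pulls back to zero on $\Gamma$, and hence on $\tK(\pi_1(\Xaff),n)$.

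Write $\pi_1(\Xaff)=F/N$. The group $F$ maps onto $\pi_1(C)$, so we can choose $\alpha,\beta\in F$ whose images have intersection number one. The elements
$$(\alpha,1,1,\alpha^{-1},1,\dots,1)\qquad\mbox{and}\qquad(1,\beta,\beta^{-1},1,1,\dots,1)$$
of $\KK(F,n)$ commute. So $\omega$ vanishes on the torus in $C^n$ that they span. But with a suitable orientation, this torus has intersection numbers $1,1,-1,-1$ with $\Delta_{12},\Delta_{34},\Delta_{13},\Delta_{24}$. Thus $\omega$ takes the value $4$ on it, a contradiction. Hence $C^{\rm proj}$ is infinite, and so is $C^{\rm aff}$, which maps onto it.
\qed

\end{document}
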